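\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\title{{\bf Layered Beltrami coefficients and bilipschitz quasiconformal mappings}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem*{teor}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{ML}{Main Lemma}
\newtheorem*{prop}{Proposition}

\newcommand{\ep}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\maketitle

\begin{abstract}
Mateu, Orobitg and Verdera proved that a quasiconformal mapping is
bilipschitz when its Beltrami coefficient is H\"older continuous on each
of finitely many disjoint bounded $C^{1+\ep}$ domains and vanishes
elsewhere. The domains may touch and the H\"older norms may be large. We
give a short, elementary proof. Around each point the coefficient is
compared with its own restriction to a line, for which the Beltrami
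equation is solved by one integration. A length-area inequality then gives
the upper and the lower bound together. The proof uses neither singular
integrals nor boundary regularity of conformal mappings, and it treats all
the domains at once.
\end{abstract}

\section{Introduction}

Let $\mu$ be a compactly supported measurable function on $\C$ with
$\|\mu\|_\infty<1$. The Beltrami equation
\begin{equation}\label{beltrami}
\overline{\partial}\Phi(z)=\mu(z)\,\partial\Phi(z)\,,\quad\text{a.e. } z\in\C\,,
\end{equation}
has exactly one homeomorphic solution $\Phi\in W^{1,2}_{\rm loc}(\C)$ with
$\Phi(z)=z+O(1/z)$ at infinity, and the other homeomorphic solutions in
this space are the mappings $a\Phi+b$, $a\neq0$ (see
\cite[Chapter 5]{AIM}). In general $\Phi$ is only H\"older continuous.
Classical Schauder theory shows that it is bilipschitz if $\mu$ is H\"older
continuous on the whole plane. Mateu, Orobitg and Verdera \cite{MOV}
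discovered that $\mu$ may also be allowed to jump across smooth curves.

\begin{teor}
Fix $0<\ep<1$. Suppose that $\Omega_1,\dots,\Omega_N$ are pairwise disjoint
bounded planar domains with $C^{1+\ep}$ boundaries, that
$\mu_j\in\operatorname{Lip}(\ep,\Omega_j)$, and that
$\mu=\sum_{j}\mu_j\,\chi_{\Omega_j}$ satisfies $\|\mu\|_\infty<1$. Then, for
some constant $C$,
$$
C^{-1}|z-\zeta|\le|\Phi(z)-\Phi(\zeta)|\le C\,|z-\zeta|\,,\quad z,\zeta\in\C\,.
$$
\end{teor}

Here $\operatorname{Lip}(\ep,\Omega)$ is the space of functions on $\Omega$
that satisfy a H\"older condition of order $\ep$. A domain has $C^{1+\ep}$
boundary if, in some disc about each boundary point and after a rotation,
it is the region below the graph of a $C^{1+\ep}$ function. The $\Omega_j$
need not be simply connected, and their boundaries may meet, even along
arcs.

The purpose of this paper is to give a simpler proof of the Theorem. The
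original one inverts $I-\mu B$, where $B$ is the Beurling transform, on
H\"older spaces. It rests on estimates for even Calder\'on-Zygmund
operators, two compactness results and Fredholm theory. Further arguments
give the lower bound and reduce $N$ domains to one.

The shortest proof that we know of is due to Gill and Rohde \cite{GR}. They
take from \cite[Section 7]{MOV} the reduction to one domain, a step which
uses the H\"older continuity up to the boundary of the derivatives of the
one-domain solution. They then pass to the unit disc, by applying the
Kellogg-Warschawski theorem to the interior and exterior Riemann mappings
and extending the welding homeomorphism. On the disc they compare $\Phi$
with the explicit solution for a constant coefficient, and they conclude
with Lehto's modulus inequality and Rohde's bilipschitz criterion \cite{R}.

We keep from \cite{GR} the plan of comparing $\Phi$, at each point, with an
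explicit bilipschitz mapping. The simplification comes from the choice of
that mapping. Its Beltrami coefficient is $\mu$ itself, restricted to a
line and extended so as to be constant on the perpendicular lines. Such a
\emph{layered} coefficient follows all the nearby boundaries
simultaneously, so neither the reduction to one domain nor the passage to
the disc is needed. We also estimate the difference quotients of $\Phi$
directly, without appealing to \cite{R}. Only three textbook facts on
quasiconformal mappings are quoted.

Section 2 gives the plan and states those facts. Section 3 shows that $\mu$
is close to a layered coefficient around every point. Section 4 contains
the length-area inequality, and Section 5 finishes the proof.

Other ideas used below also have earlier sources. Comparison with layered
coefficients is the basis of the gradient estimates for composite media of
Li and Vogelius \cite{LiV}, Li and Nirenberg \cite{LiN} and Dong and Xu
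\cite{DX}. Our Main Lemma is a variant of the volume estimates in
\cite[Lemma 5.1]{LiV} and \cite[Section 2.2]{DX}, and as in \cite{DX} the
direction of the layers is taken from a nearest boundary point. A model
with two layers appears in \cite[Section 6]{MOV}, in an argument credited
there to Semmes, which shows that the derivative of $\Phi$ does not vanish
at a boundary point. Finally, Lemma~\ref{annuli} is a form of the classical
estimate of Teichm\"uller, Wittich and Lehto (see \cite[Chapter V]{LV} and
\cite{Sh}). We include its short proof.

\section{Sketch of the proof}

The coefficient in the Theorem is a Borel function defined at every point,
and $|\mu|\le k:=\|\mu\|_\infty$ everywhere. For $z\in\C$ and a unit vector
$\tau$ set
\begin{equation}\label{defI}
I(z,\tau)=\iint_{\mathbb{R}^2}
\frac{|\mu(z+\tau(x+iy))-\mu(z+i\tau y)|}{x^2+y^2}\,dx\,dy\,.
\end{equation}
This measures how far $\mu$ is, as seen from $z$, from being constant on
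the lines parallel to $\tau$. The proof has two independent halves. The
Main Lemma says that $I(z,\tau)$ is bounded uniformly in $z$ if $\tau$ is
tangent to the boundary nearest to $z$. The Proposition in Section 5 says
that $I(z,\tau)$ controls $|\Phi(\zeta)-\Phi(z)|/|\zeta-z|$ from above and
from below.

We write $dA$ for area measure. For a quasiconformal mapping $F$ we denote
by $J_F$ its Jacobian, and we put
$$
\mu_F=\frac{\overline\partial F}{\partial F}\,,\qquad
K_F=\frac{1+|\mu_F|}{1-|\mu_F|}\,,\qquad
\|DF\|=|\partial F|+|\overline\partial F|\,.
$$
Thus $\|DF\|^2=K_FJ_F$, and $F$ is $K$-quasiconformal when $K_F\le K$ a.e.
The following facts hold for $K$-quasiconformal homeomorphisms $F$ and $G$
of $\C$ (see \cite[Chapters 3 and 5]{AIM} or \cite{LV}).

\begin{itemize}
\item[(Q1)] \emph{Change of variables.} For Borel $g\ge0$ one has
$\int_\C (g\circ F)\,J_F\,dA=\int_\C g\,dA$.

\item[(Q2)] \emph{Distortion of circles.} If $F(0)=0$, then
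$\max_{|w|=r}|F(w)|\le H\min_{|w|=r}|F(w)|$ for all $r>0$, where $H\geq1$
depends only on $K$.

\item[(Q3)] \emph{Composition.} The mapping $F\circ G^{-1}$ is
$K^2$-quasiconformal, and a.e.
$$
|\mu_{F\circ G^{-1}}|\circ G=\frac{|\mu_F-\mu_G|}{|1-\mu_F\,\overline{\mu_G}|}\,.
$$
\end{itemize}

\section{The Main Lemma}

Let $\langle\cdot,\cdot\rangle$ be the scalar product of $\mathbb{R}^2=\C$,
let $n_j$ be the inner unit normal to $\partial\Omega_j$, and set
$\Gamma=\bigcup_j\partial\Omega_j$. Covering each boundary by finitely many
discs in which it is a graph, we find a constant $A\ge1$ such that, for
every $j$:

\begin{itemize}
\item[(a)] $|n_j(p)-n_j(q)|\le A\,|p-q|^\ep$ for $p,q\in\partial\Omega_j$;
\item[(b)] if $p\in\partial\Omega_j$ and
$\langle v,n_j(p)\rangle>A\,|v|^{1+\ep}$, then $p+v\in\Omega_j$;
\item[(c)] the part of $\partial\Omega_j$ in any disc of radius $r$ has
length at most $A\,r$;
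\item[(d)] $\operatorname{diam}\Omega_j\le A$, and
$|\mu_j(z)-\mu_j(\zeta)|\le A\,|z-\zeta|^\ep$ for $z,\zeta\in\Omega_j$.
\end{itemize}

\noindent
The hypothesis in (b) forces $|v|<A^{-1/\ep}$. Hence, for large $A$, the
points $p$ and $p+v$ lie in one of the discs, and (b) is Taylor's formula
for the graph. In this section $C$ denotes constants that depend only on
$A$, $N$ and $\ep$.

\begin{ML}
Let $z\in\C$, let $p$ be a point of $\Gamma$ nearest to $z$, say
$p\in\partial\Omega_l$, and let $\tau$ be a unit tangent vector to
$\partial\Omega_l$ at $p$. Then $I(z,\tau)\le C$.
\end{ML}

We first observe that boundaries of disjoint domains are almost parallel
where they are close.

\begin{lemma}\label{parallel}
Let $p\in\partial\Omega_l$ and $q\in\partial\Omega_j$ satisfy $|p-q|\le d$,
where $0<d\le1$. If $\tau$ is a unit tangent vector to $\partial\Omega_l$
at $p$, then
$$
|\langle\tau,n_j(q)\rangle|\le10\,A\,d^{\,\ep/2}\,.
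$$
\end{lemma}

\begin{proof}
Write $n=n_l(p)$ and $m=n_j(q)$. Since $\langle\tau,n\rangle=0$, it is
enough to bound one of $|n-m|$ and $|n+m|$. If $j=l$, use (a). If $j\ne l$,
we bound $s=|n+m|$, which we may assume to be positive. Put
$$
t=\sqrt d\,,\qquad v=t\,\frac{n+m}{s}\,,\qquad v'=v+p-q\,.
$$
Then $|v|=t$ and $\langle v,n\rangle=\langle v,m\rangle=ts/2$. Therefore
$|v'|\le2t$ and $\langle v',m\rangle\ge ts/2-t^2$. If we had
$ts/2-t^2>A\,(2t)^{1+\ep}$, then by (b) the point $p+v=q+v'$ would lie in
both $\Omega_l$ and $\Omega_j$. As these are disjoint,
$s\le2t+8A\,t^\ep\le10A\,t^\ep$.
\end{proof}

\begin{proof}[Proof of the Main Lemma]
Conditions (a)--(d) are invariant under rigid motions, so we may take $z=0$
and $\tau=1$. Let $D_r$ be the open disc of centre $0$ and radius $r$, and
set
$$
\omega(r)=\iint_{D_r}|\mu(x+iy)-\mu(iy)|\,dx\,dy\,.
$$
Since $|w|^{-2}=2\int_{|w|}^\infty r^{-3}\,dr$, Fubini's theorem gives
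$I(0,1)=2\int_0^\infty\omega(r)\,r^{-3}\,dr$. It therefore suffices to show
that
\begin{equation}\label{omega}
\omega(r)\le C\,r\quad(r>0)\qquad\text{and}\qquad
\omega(r)\le C\,r^{2+\ep/2}\quad(0<r\le1/2)\,.
\end{equation}

The integrand of $\omega$ is at most $2$. It vanishes unless the horizontal
line at height $y$ meets some $\Omega_j$, and by (d) these heights form a
set of measure at most $NA$. This proves the first inequality.

Now let $r\le1/2$, and let $Y=\{\im q:q\in\Gamma\cap D_r\}$. If
$q\in\Gamma\cap D_r$, then $|p|\le|q|<r$, so Lemma~\ref{parallel} applies
with $d=2r$. Along $\partial\Omega_j$ we have
$|dy|=|\langle\tau,n_j\rangle|\,ds$, where $ds$ is arc length. Hence, by
(c), the measure of $Y$ satisfies
$$
|Y|\le\sum_{j=1}^N\int_{\partial\Omega_j\cap D_r}|\langle\tau,n_j\rangle|\,ds
\le C\,r^{1+\ep/2}\,.
$$
If $y\notin Y$, the horizontal chord of $D_r$ at height $y$ misses $\Gamma$.
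It then lies in a single $\Omega_j$ or outside all of them, and in either
case $|\mu(x+iy)-\mu(iy)|\le A\,r^\ep$ on the chord. Consequently
$$
\omega(r)\le4r\,|Y|+\pi r^2\,A\,r^\ep\le C\,r^{2+\ep/2}\,.\qedhere
$$
\end{proof}

\section{Estimates on annuli}

\begin{lemma}\label{annuli}
Let $F$ be a $K$-quasiconformal homeomorphism of $\C$ with $F(0)=0$, let
$H$ be as in {\rm(Q2)}, and set
$$
E=\frac1{2\pi}\int_\C\frac{K_F(w)-1}{|w|^2}\,dA(w)\,.
$$
Then, for all $a,b\in\C\setminus\{0\}$,
$$
\left|\,\log\frac{|F(b)|}{|b|}-\log\frac{|F(a)|}{|a|}\,\right|\le E+6\log H\,.
$$
\end{lemma}

\begin{proof}
By (Q2) and symmetry we may assume $|a|<|b|$. Put
$$
s=\log\frac{|b|}{|a|}\,,\qquad t=\log\frac{|F(b)|}{|F(a)|}\,,\qquad h=\log H\,.
$$
We must bound $|t-s|$. Let $R$ be the annulus $|a|<|w|<|b|$, and consider
$$
X=\frac1{2\pi}\int_R\frac{\|DF\|}{|F|\,|w|}\,dA
=\frac1{2\pi}\int_0^{2\pi}\!\!\int_{|a|}^{|b|}
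\frac{\|DF(re^{i\theta})\|}{|F(re^{i\theta})|}\,dr\,d\theta\,.
$$
As a continuous Sobolev function, $F$ is absolutely continuous on almost
every circle $|w|=r$ and on almost every radial segment of $R$. The image
of such a circle winds around $0$, so
$\int_0^{2\pi}\|DF\|\,|F|^{-1}\,r\,d\theta\ge2\pi$. Along such a segment
$\log|F|$ increases by at least $t-2h$, by (Q2), so
$\int_{|a|}^{|b|}\|DF\|\,|F|^{-1}\,dr\ge t-2h$. Thus
\begin{equation}\label{length}
X\ge s\qquad\text{and}\qquad X\ge t-2h\,.
\end{equation}

On the other hand, $\|DF\|^2=K_FJ_F$ gives
$$
\frac{2\,\|DF\|}{|F|\,|w|}\le\frac{J_F}{|F|^2}+\frac{K_F}{|w|^2}\,.
$$
By (Q2) the set $F(R)$ is contained in the annulus
$|F(a)|/H\le|\zeta|\le H\,|F(b)|$. Integrating over $R$ and using (Q1) for
the first term, we obtain
\begin{equation}\label{area}
2X\le(t+2h)+(s+E)\,.
\end{equation}
Together, \eqref{length} and \eqref{area} give $s-t\le E+2h$ and
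$t-s\le E+6h$.
\end{proof}

\section{\boldmath$\Phi$ is bilipschitz}

The next statement makes no regularity assumption on $\mu$.

\begin{prop}
Let $\mu$ be a compactly supported Borel function with $|\mu|\le k<1$
everywhere, and let $\Phi$ be the normalized solution of \eqref{beltrami}.
There is a constant $C$, depending only on $k$, such that for all
$z\ne\zeta$ and every unit vector $\tau$,
$$
\left|\,\log\frac{|\Phi(\zeta)-\Phi(z)|}{|\zeta-z|}\,\right|\le C\,(1+I(z,\tau))\,.
$$
\end{prop}

\begin{proof}
Set $K=(1+k)/(1-k)$ and $f(w)=\Phi(z+\tau w)-\Phi(z)$. The mapping $f$ is
$K$-quasiconformal and
$\mu_f(w)=(\overline\tau/\tau)\,\mu(z+\tau w)$. With
$\nu(y)=(\overline\tau/\tau)\,\mu(z+i\tau y)$, definition \eqref{defI}
reads
$$
I(z,\tau)=\int_\C\frac{|\mu_f(w)-\nu(\im w)|}{|w|^2}\,dA(w)\,.
$$

The Beltrami equation with coefficient $\nu(\im w)$ has the well known
explicit solution
$$
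L(x+iy)=x+i\int_0^y\alpha(t)\,dt\,,\qquad\alpha=\frac{1-\nu}{1+\nu}\,.
$$
Indeed, $\partial L=(1+\alpha)/2$ and $\overline\partial L=(1-\alpha)/2$,
so $\mu_L(w)=\nu(\im w)$. Note that
$$
|\alpha|\le K\qquad\text{and}\qquad
J_L=\re\alpha=\frac{1-|\nu|^2}{|1+\nu|^2}\ge\frac1K\,.
$$
Hence $\im L$ is an increasing bijection of $\mathbb{R}$ as a function of
$y$, and $L$ acts as a translation on each horizontal line. So $L$ is a
bijection of $\C$. Its increments satisfy
$$
|\Delta L|\le|\Delta x|+K|\Delta y|\,,\qquad|\Delta y|\le K|\Delta L|\,,\qquad
|\Delta x|\le|\Delta L|+K|\Delta y|\,.
$$
Thus $L$ is $3K^2$-bilipschitz and $K$-quasiconformal, and $L(0)=0$.

Now let $F=f\circ L^{-1}$. By (Q3), $F$ is $K^2$-quasiconformal. Since
$K_F-1=(K_F+1)\,|\mu_F|$, (Q3) also gives
$$
K_F(L(w))-1\le\frac{K^2+1}{1-k^2}\,|\mu_f(w)-\nu(\im w)|\quad\text{a.e.}
$$
Changing variables by the bilipschitz mapping $L$, we see that the integral
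$E$ of Lemma~\ref{annuli} is at most $C\,I(z,\tau)$. Apply that lemma with
$a=L(w')$ and $b=L(w)$. As $|L(w)|/|w|$ lies between $1/(3K^2)$ and $3K^2$,
we get
$$
\left|\,\log\frac{|f(w)|}{|w|}-\log\frac{|f(w')|}{|w'|}\,\right|
\le C\,(1+I(z,\tau))\,,\quad w,w'\ne0\,.
$$
Take $w=(\zeta-z)/\tau$ and let $w'\to\infty$. By the normalization of
$\Phi$, the quotient $|f(w')|/|w'|$ tends to $1$, and the Proposition
follows.
\end{proof}

\begin{proof}[Proof of the Theorem]
Given $z\neq\zeta$, apply the Proposition with the vector $\tau$ provided
by the Main Lemma. The resulting bound does not depend on $z$ or $\zeta$.
\end{proof}

\section{Final comments}

The bilipschitz constant obtained depends only on $k$, $\ep$, $N$ and $A$.
Conditions (a)--(d) involve one domain at a time, so the constant does not
depend on the relative position of the $\Omega_j$.

The proof also works under Dini conditions. Let $\sigma$ be nondecreasing
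with $\int_0^1\sigma(t)\,t^{-1}\,dt<\infty$. In (a), (b) and (d) replace
$A|p-q|^\ep$, $A|v|^{1+\ep}$ and $A|z-\zeta|^\ep$ by $\sigma(|p-q|)$,
$|v|\,\sigma(|v|)$ and $\sigma(|z-\zeta|)$. The bound in
Lemma~\ref{parallel} becomes $2\sqrt d+4\sigma(2\sqrt d)$, and the second
inequality in \eqref{omega} becomes
$\omega(r)\le C\,r^2\,(\sqrt r+\sigma(3\sqrt r))$. This is still integrable
against $r^{-3}\,dr$ near $0$, so $\Phi$ is again bilipschitz.

Besides the Theorem, \cite{MOV} contains H\"older estimates for even
singular integrals and for $\nabla\Phi$, and an extension to domains with
cusps, while \cite{GR} treats certain corners. We have neither used nor
reproved those results.

\end{document}
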